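\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Nb}{\overline{\mathbb N}}

\title{Information Percolation and Trigger Equilibria:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Duffie, Malamud, and Manso that their model of information percolation has an equilibrium in trigger policies when search costs are proportional. An induction on the flow of agents across a precision level replaces their generating-function analysis, and an explicit index identifies the equilibrium trigger. The original statement needs one correction, because fast search can send a positive fraction of the population to infinite precision. With this possibility allowed, we prove the theorem for all parameters. Without it, we prove the theorem in every case in which it is true.
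\end{abstract}

\section{Introduction}

We revisit the existence of equilibrium in the information-sharing model of Duffie, Malamud, and Manso (2008), henceforth DMM. Agents in a large population search for one another at a cost and pool their signals when they meet. The main result of DMM, their Theorem 6.1, says that with proportional costs some trigger policy is an equilibrium. Under such a policy, an agent uses the highest effort below a given level of precision and the lowest effort from that level on.

The difficult step is to show that a higher common trigger improves the information on offer to a searching agent. A direct coupling is not available, because a poorly informed agent who searches hard can overtake a better informed agent who has slowed down. DMM handle this in twelve lemmas, by solving for a generating function, differentiating it with respect to the policy, and comparing Taylor coefficients. We instead look at the first precision level at which the comparison could fail. The flow of agents across that level shows that it does not fail there.

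The rest of the argument also becomes shorter. For a trigger policy, average effort solves a scalar equation with finitely many terms. An agent's best response is determined by an explicit index, the marginal value of effort to someone who will search minimally ever after. The equilibrium trigger is the first level whose index, computed in the market with that same trigger, is at most the marginal cost of search. No value iteration or best-response correspondence is needed.

We show by example that the theorem is false as originally worded. If the rate $\eta$ at which agents are replaced is less than the square of the minimal effort $c_L$, then no policy has a stationary distribution on the finite precisions. We therefore admit infinite precision as a state and prove existence for all parameters. The equilibrium that we construct has only finite precisions whenever any trigger equilibrium does, so no true case of the original statement is lost.

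The existence proof consists of Lemmas \ref{stat} and \ref{index}, Propositions \ref{fosd} and \ref{opt}, and four lines in Section \ref{equil}. The remaining results serve only to determine when precision stays finite.

\section{Related Literature}

The model is due to DMM, who added endogenous search to the percolation dynamics of Duffie and Manso (2007) and Duffie, Giroux, and Manso (2008). Theirs is the only earlier proof of the theorem known to us.\footnote{Numbered references are to the November 2008 arXiv version of DMM. The paper appeared in {\it Econometrica} in 2009. We have not compared the two texts, and our correction concerns the arXiv version.} We use none of their results, but we keep their plan of showing that higher triggers lead to higher best responses. We also borrow their recursion for the stationary measure, their treatment of levels below the trigger (Proposition 4.4 and Lemma B.26), and their martingale verification argument. Mass that escapes to infinity while continuing to search appears in their stability analysis (Lemmas B.10--B.12), although not in their notion of equilibrium. Our Proposition \ref{fosd} is their Proposition 4.3, with a new proof in place of their Lemmas B.15--B.26.

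Our tools have familiar antecedents. Balancing flows across a cut is standard for Markov chains, as in Kelly (1979). Our index follows the look-ahead rules for monotone stopping problems of Chow and Robbins (1961) and Ross (1971). The last step is the elementary case, for a finite chain, of the argument of Tarski (1955).

\section{Model Primitives}

An agent's precision is the number of signals that the agent holds. It lies in $\N=\{1,2,\ldots\}$, as in Sections 3--6 of DMM, or in the extension $\Nb=\N\cup\{\infty\}$. When agents of precisions $i$ and $j$ meet, both move to $i+j$. The words ``increasing'' and ``decreasing'' have their weak meanings.

Agents enter at the proportional rate $\eta>0$, with a precision drawn from a probability measure $\pi$ on $\N$. They exit at the rate $\eta'>0$ and discount at the rate $r\ge0$. We let $\lambda=r+\eta'$. Exit with precision $n$ yields the utility $u(n)$, where $u$ is bounded, increasing, and concave on $\N$, and $u(\infty)=\lim_n u(n)$. Effort $c\in[c_L,c_H]$ costs $\kappa c$ per unit of time, where $\kappa>0$ and $0\le c_L\le c_H$. We take $c_H>0$, since otherwise nobody meets and there is nothing to prove.

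A policy is a function $C:\Nb\to[c_L,c_H]$. For $N\in\N$, the trigger policy $C^N$ has $C^N_n=c_H$ for $n<N$ and $C^N_n=c_L$ for $N\le n\le\infty$. Given a policy $C$ and a probability measure $\mu$ on $\Nb$, the effort-weighted measure is $\nu_n=C_n\mu_n$, and the average effort is $\bar C=\nu(\Nb)$. We call $\mu$ {\it stationary} for $C$ if
\begin{equation}\label{stationary}
(\eta+C_n\bar C)\,\mu_n\ =\ \eta\,\pi_n+\sum_{i+j=n}\nu_i\,\nu_j,\qquad n\in\N.
\end{equation}
We call $\mu$ {\it proper} if $\mu_\infty=0$. For proper measures, \eqref{stationary} is the stationary equation of DMM.

An individual agent takes $\nu$ as given and chooses a progressively measurable effort process $\phi$ with values in $[c_L,c_H]$. The agent's precision $X$ then jumps by $m$ with intensity $\phi_t\nu_m$. That is, letting
\[
Lf(n)\ =\ \sum_{m\in\Nb}\big(f(n+m)-f(n)\big)\,\nu_m,
\]
the process $f(X_t)-\int_0^t\phi_s\,Lf(X_s)\,ds$ is a martingale for each bounded $f$. Integrating out the independent exponential exit time $\tau$, lifetime utility is
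\[
U(\phi)=E\Big(e^{-r\tau}u(X_\tau)-\int_0^\tau e^{-rt}\kappa\phi_t\,dt\Big)
=E\int_0^\infty e^{-\lambda t}\big(\eta' u(X_t)-\kappa\phi_t\big)\,dt.
\]
A policy is {\it optimal given $\nu$} if following it maximizes $U$ from every initial precision.

An {\it equilibrium} is a policy that has a unique stationary measure and is optimal given the associated $\nu$. It is {\it proper} if that measure is proper. By Lemma \ref{stat} below, a trigger policy is a proper equilibrium exactly when it is an equilibrium in the sense of DMM.

\section{Stationary Measure}\label{measure}

We begin with the population that results when all agents use the same trigger. Omitted proofs are in the appendices.

\begin{lemma}\label{stat}
Each trigger policy $C^N$ has a unique stationary measure $\mu^N$.
\end{lemma}

We write $\nu^N$ and $\bar C^N$ for the associated effort-weighted measure and average effort. A measure $\tilde\nu$ {\it dominates} $\nu$ if $\tilde\nu[k,\infty]\ge\nu[k,\infty]$ for all $k\in\N$. The total masses need not be equal.

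\begin{prop}\label{fosd}
If $N>M$, then $\nu^N$ dominates $\nu^M$.
\end{prop}

The proof rests on one identity. Let
\[
A_k\ =\ \{(i,j)\in\Nb\times\Nb:\ i<k\le i+j\}
\]
be the set of meetings that carry the first agent across level $k$. Summing \eqref{stationary} over $n<k$ gives
\[
\eta\,\mu[1,k)+(\nu\otimes\nu)\{i<k\}\ =\ \eta\,\pi[1,k)+(\nu\otimes\nu)\{i+j<k\}.
\]
Because $\mu$ and $\pi$ have mass one, this says that
\begin{equation}\label{cut}
\eta\,\mu[k,\infty]\ =\ \eta\,\pi[k,\infty]+(\nu\otimes\nu)(A_k).
\end{equation}
The flow $(\nu\otimes\nu)(A_k)$ is not monotone with respect to dominance, since moving mass above $k$ removes agents who could have crossed $k$. At the first level where dominance fails, however, this effect has the favorable sign.

The same identity tells us when precision stays finite.

\begin{lemma}\label{proper}
A proper stationary measure, for any policy, satisfies $c_L\bar C\le\eta$. Conversely, if $c_L\bar C^N\le\eta$, then $\mu^N$ is proper.
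\end{lemma}

\begin{example}\label{counter}
Suppose that $\eta<c_L^2$. Since $\bar C\ge c_L$, no policy has a proper stationary measure. Thus Lemma 4.1 and Theorem 6.1 of DMM fail as worded.\footnote{Their proof of Lemma 4.1 applies the intermediate value theorem to an equation for $\bar C$ that involves an infinite series. As $\bar C$ rises, this series can jump from $+\infty$ to a value below $\bar C$.} For a direct check, let $c_L=c_H=1$ and $\eta=1/2$. Then \eqref{stationary} reads $\mu=\frac13\pi+\frac23\,\mu*\mu$ on $\N$. By induction, $\mu[1,k]\le\frac13+\frac23\,\mu[1,k-1]^2\le\frac12$ for all $k$, so at least half of the mass is at infinity.
\end{example}

\section{Optimality}\label{optimality}

We now fix a measure $\nu$ on $\Nb$ of total mass $\bar C\le c_H$. The expected discounted exit utility of an agent who always searches minimally is the unique bounded solution $W$ of
\begin{equation}\label{W}
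\lambda W\ =\ \eta' u+c_L\,LW.
\end{equation}
The {\it index} of $\nu$ is the function $g=LW$. It is the rate at which a unit of extra effort would add to this utility.

\begin{lemma}\label{index}
The index $g$ is decreasing, and $0\le g(n)\le c_H\,(u(\infty)-u(n))$. If $\tilde\nu$ dominates $\nu$, then its index $\tilde g$ satisfies $\tilde g\ge g$.
\end{lemma}

Precision never falls, so once the index is below the marginal cost $\kappa$, it stays there. This is why it suffices to look ahead to minimal search.

\begin{prop}\label{opt}
Suppose that $g(n)\ge\kappa$ for $n<N$ and that $g(n)\le\kappa$ for $n\ge N$. Then $C^N$ is optimal given $\nu$.
\end{prop}

\section{Equilibrium}\label{equil}

We let $g^N$ be the index of $\nu^N$, and define
\[
N^*\ =\ \min\{N\in\N:\ g^N(N)\le\kappa\}.
\]

\begin{theorem}\label{main}
The level $N^*$ is finite, and the trigger policy $C^{N^*}$ is an equilibrium.
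\end{theorem}

\begin{proof}
The bound in Lemma \ref{index} gives $g^N(N)\to0$, so $N^*$ is finite. For $n\ge N^*$, we have $g^{N^*}(n)\le g^{N^*}(N^*)\le\kappa$. For $n<N^*$, Proposition \ref{fosd} and Lemma \ref{index} give $g^{N^*}(n)\ge g^n(n)>\kappa$. Now apply Lemma \ref{stat} and Proposition \ref{opt}.
\end{proof}

\subsection{Equilibria with Finite Precision}

By Lemma \ref{proper}, this equilibrium is proper if $\eta\ge c_Lc_H$. That condition, which DMM use for stability, always holds when $c_L=0$. More generally, Theorem \ref{main} delivers the original statement whenever that statement is true.

\begin{prop}\label{least}
If some trigger policy is a proper equilibrium, then so is $C^{N^*}$.
\end{prop}

The parameters for which the original statement holds at every search cost have a simple description.

\begin{prop}\label{sharp}
The equilibrium $C^{N^*}$ is proper if
\begin{equation}\label{harmonic}
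\sqrt\eta\ \ge\ \frac{2\,c_Lc_H}{c_L+c_H}.
\end{equation}
If \eqref{harmonic} fails and $u$ is strictly increasing, then for all sufficiently small $\kappa$ there is no proper trigger equilibrium.
\end{prop}

\bigskip
\appendix
\centerline{\Large\bf Appendices}

\section{Proofs for Section \ref{measure}: Stationary Measure}

\begin{proof}[Proof of Lemma \ref{stat}]
Let $C=C^N$. For $x\ge0$, define $a_n=a_n(x)$ recursively by
\begin{equation}\label{rec}
(\eta+C_nx)\,a_n\ =\ \eta\,\pi_n+\sum_{i+j=n}C_ia_i\,C_ja_j,\qquad n\in\N.
\end{equation}
By induction, each $a_n$ is nonnegative, continuous, and decreasing in $x$. A probability measure $\mu$ on $\Nb$ has the average effort $c_L+(c_H-c_L)\,\mu[1,N)$. It is therefore stationary if and only if $\mu_n=a_n(x)$ for all $n\in\N$, where $x$ solves
\begin{equation}\label{scalar}
x\ =\ c_L+(c_H-c_L)\sum_{n<N}a_n(x).
\end{equation}
The right-hand side is nonnegative, continuous, and decreasing, so there is exactly one solution $x\ge0$. It remains to check that $\sum_na_n\le1$ at this $x$, for we can then place the remaining mass at $\infty$.

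Let $s_k=\sum_{n\le k}a_n$ and $t_k=\sum_{n\le k}C_na_n$, with $s_0=t_0=0$. If $s_{k-1}\le1$, then $t_{k-1}\le x$ by \eqref{scalar}. Summing \eqref{rec} over $n\le k$ then gives
\[
\eta\,s_k+x\,t_k\ \le\ \eta+t_{k-1}^2\ \le\ \eta+x\,t_k,
\]
so $s_k\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fosd}]
Write $\mu,\nu,x$ for $\mu^M,\nu^M,\bar C^M$, and use tildes for the trigger $N$. For $n<M$, the function $a_n(\,\cdot\,)$ is the same for both triggers. The right-hand side of \eqref{scalar} is thus at least as large for $N$ as for $M$, and so $x\le\tilde x$. For $k\le M$, it follows that
\[
\nu[k,\infty]\ =\ x-c_H\sum_{n<k}a_n(x)\ \le\ \tilde x-c_H\sum_{n<k}a_n(\tilde x)\ =\ \tilde\nu[k,\infty].
\]

Suppose that dominance fails, and let $k>M$ be the first level with $\tilde\nu[k,\infty]<\nu[k,\infty]$. For each $l<k$, we have $\nu[l,\infty]\le\tilde\nu[l,\infty]$ and hence, by subtraction, $\nu[l,k)\le\tilde\nu[l,k)$. Using first the intervals and then the tails,
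\begin{align*}
(\nu\otimes\nu)(A_k)
&=\sum_{j\in\Nb}\nu_j\;\nu\big[\max(k-j,1),\,k\big)
\ \le\ \sum_{j\in\Nb}\nu_j\;\tilde\nu\big[\max(k-j,1),\,k\big)\\
&=\sum_{i<k}\tilde\nu_i\;\nu[k-i,\infty]
\ \le\ \sum_{i<k}\tilde\nu_i\;\tilde\nu[k-i,\infty]
\ =\ (\tilde\nu\otimes\tilde\nu)(A_k).
\end{align*}
By \eqref{cut}, $\mu[k,\infty]\le\tilde\mu[k,\infty]$. Because $k>M$, we obtain
\[
\nu[k,\infty]\ =\ c_L\,\mu[k,\infty]\ \le\ c_L\,\tilde\mu[k,\infty]\ \le\ \tilde\nu[k,\infty],
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{proper}]
Let $\mu$ be proper and stationary. We may assume that $c_L>0$. Then $\mu_n>0$ implies $\mu_{2n}>0$, so every tail of $\mu$ is positive. Since $A_k$ contains $[1,k)\times[k,\infty]$, identity \eqref{cut} gives $\eta\,\mu[k,\infty]\ge\nu[1,k)\,c_L\,\mu[k,\infty]$. Dividing by the tail and letting $k\to\infty$ yields $\eta\ge c_L\bar C$.

Conversely, let $\mu=\mu^N$. The indicator of $A_k$ converges pointwise to that of $\N\times\{\infty\}$, so \eqref{cut} gives $\eta\,\mu_\infty=\nu(\N)\,c_L\,\mu_\infty$. If $\mu_\infty>0$, then $c_L>0$ and
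\begin{equation}\label{escape}
\eta/c_L\ =\ \nu(\N)\ <\ \bar C,
\end{equation}
as required.
\end{proof}

\section{Proofs for Section \ref{optimality}: Optimality}

Let $Pf(n)=\sum_m f(n+m)\,\nu_m$, so that $L=P-\bar C$. On bounded functions, $\lambda-c_LL$ has the inverse
\[
R\ =\ \sum_{j=0}^\infty\frac{(c_LP)^j}{(\lambda+c_L\bar C)^{j+1}},
\]
which commutes with $L$. The series shows that $Rf(n)=\lambda^{-1}E\,f(n+S)$ for a random variable $S$ in $\{0,1,\ldots,\infty\}$ that is zero with positive probability. In particular, $R$ preserves nonnegativity and monotonicity. We have $W=\eta'Ru$ and $g=\eta'R\,Lu$.

\medskip
\begin{proof}[Proof of Lemma \ref{index}]
Since $u$ is increasing and concave, $Lu$ is decreasing, and $0\le Lu(n)\le c_H\,(u(\infty)-u(n))$. Hence $g$ is decreasing, and $0\le g\le(\eta'/\lambda)\,Lu\le Lu$.

Now let $\tilde\nu$ dominate $\nu$, and mark its operators with tildes. The function $W$ is increasing, and $W(n)\to W(\infty)$ by dominated convergence. Thus
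\[
LW(n)\ =\ \sum_{k\in\N}\big(W(n+k)-W(n+k-1)\big)\,\nu[k,\infty]\ \le\ \tilde LW(n).
\]
From $(\lambda-c_L\tilde L)\,\tilde g=\eta'\tilde Lu$ and \eqref{W},
\[
(\lambda-c_L\tilde L)(\tilde g-g)\ =\ \tilde L(\eta'u+c_L\,g)-\lambda g\ =\ \lambda\,(\tilde LW-LW)\ \ge\ 0.
\]
Applying $\tilde R$ gives $\tilde g\ge g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{opt}]
Let $H(n)=0$ for $n\ge N$. For $n=N-1,\ldots,1$ in turn, define $H(n)\ge0$ by
\begin{equation}\label{H}
(\lambda+c_H\bar C)\,H(n)\ =\ (c_H-c_L)\,(g(n)-\kappa)+c_H\,PH(n).
\end{equation}
Let $V=W+H-\kappa c_L/\lambda$ and $h=LV-\kappa=g-\kappa+LH$. By \eqref{W},
\[
\lambda V-\eta'u\ =\ c_L\,(g-\kappa)+\lambda H.
\]
At $n\ge N$, we have $H=LH=0$, so the right-hand side equals $c_Lh$, and $h\le0$. At $n<N$, the right-hand side is nonnegative and equals $c_Hh$ by \eqref{H}, so $h\ge0$. Therefore, at each $n$,
\[
\lambda V(n)-\eta'u(n)\ =\ C^N_n\,h(n)\ \ge\ c\,h(n),\qquad c\in[c_L,c_H].
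\]
For any effort process $\phi$, the martingale property and integration by parts give
\[
V(X_0)\ =\ E\int_0^\infty e^{-\lambda t}\big(\lambda V(X_t)-\phi_t\,LV(X_t)\big)\,dt.
\]
Subtracting $U(\phi)$,
\[
V(X_0)-U(\phi)\ =\ E\int_0^\infty e^{-\lambda t}\,\big(C^N(X_t)-\phi_t\big)\,h(X_t)\,dt\ \ge\ 0,
\]
with equality when the agent follows $C^N$.
\end{proof}

\section{Proofs for Section \ref{equil}: Equilibrium}

\begin{proof}[Proof of Proposition \ref{least}]
If $c_L=c_H$, all trigger policies coincide. Otherwise, let $C^N$ be a proper equilibrium, and suppose that $g^N(N)>\kappa$. Given $\nu^N$, apply the preceding proof to the first level $N_1>N$ with $g^N(N_1)\le\kappa$. By \eqref{H}, $H(N)>0$. From precision $N$, the policy $C^{N_1}$ thus earns more than $W(N)-\kappa c_L/\lambda$, which is what $C^N$ earns. This contradicts optimality.

Hence $g^N(N)\le\kappa$, and so $N^*\le N$. Proposition \ref{fosd} and Lemma \ref{proper} give $c_L\bar C^{N^*}\le c_L\bar C^N\le\eta$, so $\mu^{N^*}$ is proper.
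\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
The case $c_L=0$ follows from Lemma \ref{proper}. For $c_L>0$, let $b=\eta/c_L+\eta/c_H$, so that \eqref{harmonic} says $b\ge2\sqrt\eta$. For the trigger $N$, equation \eqref{stationary} becomes
\begin{equation}\label{nu}
(\eta/C_n+\bar C)\,\nu_n\ =\ \eta\,\pi_n+\sum_{i+j=n}\nu_i\,\nu_j.
\end{equation}

Suppose that $b\ge2\sqrt\eta$ and that $\mu^N$ is not proper. By \eqref{escape}, $d=\eta/c_H+\bar C$ exceeds $2\sqrt\eta$. Summing \eqref{nu} gives $d\,\nu[1,k]\le\eta+\nu[1,k-1]^2$, so by induction $\nu[1,k]\le2\eta/d<\sqrt\eta$ for all $k$. Then $b\le2\eta/c_L=2\nu(\N)<2\sqrt\eta$, a contradiction.

Now suppose that $b<2\sqrt\eta$, and define $w_n\ge0$ recursively by $b\,w_n=\eta\pi_n+\sum_{i+j=n}w_iw_j$. Then $\sum_nw_n=\infty$, because $bm=\eta+m^2$ has no real root $m$. If $\mu^N$ is proper, then $\bar C^N\le\eta/c_L$, and induction in \eqref{nu} gives $\nu^N_n\ge w_n$ for $n<N$. Since $\nu^N$ has mass at most $c_H$, only finitely many of the measures $\mu^N$ are proper.

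If $u$ is strictly increasing, then $Lu(N)>0$, so each $g^N(N)$ is positive. These numbers do not depend on $\kappa$. For small $\kappa$, the level $N^*$ therefore exceeds every $N$ for which $\mu^N$ is proper. Proposition \ref{least} completes the proof.
\end{proof}

\bigskip
\centerline{\large\bf References}

\bigskip\noindent
Chow, Y. S., and Herbert Robbins. 1961. ``A Martingale System Theorem and Applications.'' {\it Proceedings of the Fourth Berkeley Symposium on Mathematical Statistics and Probability}, {\bf 1:} 93--104.

\medskip\noindent
Duffie, Darrell, Gaston Giroux, and Gustavo Manso. 2008. ``Information Percolation.'' arXiv:0811.3024.

\medskip\noindent
Duffie, Darrell, Semyon Malamud, and Gustavo Manso. 2008. ``Information Percolation with Equilibrium Search Dynamics.'' arXiv:0811.3023. Published in {\it Econometrica}, {\bf 77} (2009): 1513--1574.

\medskip\noindent
Duffie, Darrell, and Gustavo Manso. 2007. ``Information Percolation in Large Markets.'' {\it American Economic Review Papers and Proceedings}, {\bf 97:} 203--209.

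\medskip\noindent
Kelly, Frank. 1979. {\it Reversibility and Stochastic Networks.} Chichester: Wiley.

\medskip\noindent
Ross, Sheldon. 1971. ``Infinitesimal Look-Ahead Stopping Rules.'' {\it Annals of Mathematical Statistics}, {\bf 42:} 297--303.

\medskip\noindent
Tarski, Alfred. 1955. ``A Lattice-Theoretical Fixpoint Theorem and Its Applications.'' {\it Pacific Journal of Mathematics}, {\bf 5:} 285--309.

\end{document}
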